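# Cone points of arbitrary sets: a short proof of the Hyde–Villa theorem

Claude

*Autonomous unpublished manuscript*

## 1. Statement and background

Fix integers $1\le d<n$ and an arbitrary set $E\subset\mathbb R^n$. Balls are open, and "plane" means affine $d$-plane. A point $x\in E$ is a *cone point* if some plane $L\ni x$ satisfies $\operatorname{dist}(y,L)=o(|y-x|)$ as $y\to x$ in $E$.

We recall Hyde's coefficients. Let $x\in E$ and $F=E\cap B(x,r)$. A cover of $F$ by balls $B_i$ of bounded radii $r_i$ is *good* if, for all $y\in F$ and $0<s<r$,
$$
\sum_{B_i\cap F\cap B(y,s)\ne\emptyset} r_i^d\ge c_1s^d,
\qquad
\sum_{\substack{B_i\cap F\cap B(y,s)\ne\emptyset\\ r_i\le s}} r_i^d\le c_2s^d. \tag{G}
$$
For $S\subset F$, let $\mathcal M(S)$ be the infimum of $\sum_{B_i\cap S\neq\emptyset}r_i^d$ over good covers of $F$. For a plane $L$, put
$$
m_L(t)=\mathcal M\{y\in F:\operatorname{dist}(y,L)>t\},\qquad
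\beta(x,r,L)^p=r^{-d-p}\int_0^r m_L(t)\,t^{p-1}\,dt .
$$
For $p=\infty$, put $\beta(x,r,L)=r^{-1}\sup_F\operatorname{dist}(\cdot,L)$. Finally, set
$$
\beta(x,r)=\inf_L\beta(x,r,L),\qquad J(x)=\int_0^1\beta(x,r)^2\,\frac{dr}r .
$$

Hyde and Villa [HV] leave $c_1,c_2$ unspecified. The constant $c_2$ must be large enough for fine good covers to exist. We allow any $c_1>0$ and any $c_2\ge\max(7^d,35^dc_1)$. This inequality is used only in Lemma 7.

**Theorem.** Let $1\le p\le\infty$.

* **(a)** $\mathcal H^d$-almost every $x\in E$ with $J(x)<\infty$ is a cone point.
* **(b)** If $\frac1p>\frac12-\frac1d$, then $J(x)<\infty$ at $\mathcal H^d$-almost every cone point.

This is the main theorem (Theorem 1) of [HV]. The range in (b) is $p\le\infty$ for $d=1$, $p<\infty$ for $d=2$, and $p<2d/(d-2)$ for $d\ge3$.

The printed statement in [HV] also includes the endpoint $\frac1p=\frac12-\frac1d$ for $d\geq2$, although the proof there (Proposition 4.1) excludes it. **At that endpoint (b) is false**, as Section 5 shows. So the theorem above covers every exponent for which the printed statement is true.

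### Previous results

Bishop and Jones [BJ] proved the theorem for planar Jordan curves with $p=\infty$. Villa [V] treated lower content regular sets, using the coefficients of Azzam and Schul [AS]. The only proof for arbitrary sets that I know is that of [HV], though I have not been able to search the recent literature.

For (a), that proof uses Christ–David cubes, an iterated stopping-time decomposition, and the David–Toro parametrisation theorem [DT]. For (b), it uses an auxiliary lower regular set, comparison lemmas from [AS] and [H], and Dorronsoro's theorem [D]. When $p\ge2$ one could also approach (a) through the Azzam–Tolsa rectifiability theorem [AT], but this imports a much harder result.

### What is new

The proof below uses none of those results.

* In (a), one integration by parts replaces the parametrisation theorem. A single stopping time on ordinary dyadic cubes then shows that the exceptional set has at most half its own Hausdorff content.
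* In (b), one explicit cover bounds $\beta$ by an ordinary $L^p$ norm. One Plancherel computation then controls both the underlying graph and the part of $E$ off the graph.
* The endpoint exponents are settled.

Several ideas are borrowed. Stopping at low density or large slope, and controlling the steep part by a Dirichlet integral, comes from David–Semmes [DS] and Léger [L]. Lemmas 1, 2 and 5 have counterparts in [AS], [H] and [HV]. Lemma 6 is a form of Dorronsoro's theorem, whose Fourier proof for $p=2$ is well known. The use of the distance function in Section 4 goes back to Marcinkiewicz.

### Notation and tools

In orthogonal coordinates, write $y=(y',y'')\in\mathbb R^d\times\mathbb R^{n-d}$ and $S'=\{y':y\in S\}$. Balls in $\mathbb R^d$ are called discs and written $D(z,s)$. Outer Lebesgue measure is $|\cdot|$. The *slope* of an affine map $A$ is the operator norm $\|\nabla A\|$. Put
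$$\mathcal H^d_\sigma(S)=\inf\Big\{\sum(\operatorname{diam}U_i)^d: S\subset\bigcup U_i,\ \operatorname{diam}U_i<\sigma\Big\},\qquad \mathcal H=\mathcal H^d_\infty .$$
Constants $c,C>0$ depend only on $n,d,p,c_1$.

We use five textbook facts:

* the Lipschitz extension theorem;
* Rademacher's theorem;
* Plancherel's theorem;
* the Sobolev embedding $H^\gamma(\mathbb R^d)\subset L^p$ for $2\le p\le\infty$ and $\gamma>\frac d2-\frac dp$;
* Lebesgue's density theorem, which holds for arbitrary sets with outer measure (pass to a measurable hull).

Measurability of $\beta(x,\cdot)$ is not needed: (a) holds with the lower integral and (b) with the upper integral.

## 2. Three lemmas

The definitions give the following, for $S\subset F=E\cap B(x,r)$:
$$2^{-d}\mathcal H(S)\le\mathcal M(S)\le Cr^d, \tag{1}$$
$$m_L(t)\ge c_1t^d\quad\text{if }0<t<r\text{ and }\operatorname{dist}(y,L)\ge2t\text{ for some }y\in F, \tag{2}$$
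$$t^pm_L(t)\le p\,r^{d+p}\beta(x,r,L)^p\quad\text{if }0<t\le r,\ p<\infty. \tag{3}$$
For the upper bound in (1), the single ball $B(x,(1+c_1^{1/d})r)$ is a good cover. For (2), apply (G) to $B(y,t)$. For (3), use that $m_L$ is nonincreasing. Note also that $\beta(x,r)\le C$.

We first replace $\beta$ by a quantity that is monotone in the set. For bounded nonempty $Y\subset\mathbb R^n$, define
$$
\omega(Y,L)=\sup_{y\in Y}\operatorname{dist}(y,L)^{d+1}+\sup_{t>0}\,t\,\mathcal H\{y\in Y:\operatorname{dist}(y,L)>t\},
$$
and $\omega(Y)=\inf_L\omega(Y,L)$. Say that $L$ *fits* $Y$ if $\omega(Y,L)\le2\omega(Y)$. Such a plane always exists, because if $\omega(Y)=0$ then $Y$ lies in a plane, by compactness.

**Lemma 1.** If $x\in E$ and $Y\subset E\cap B(x,r)$, then
$$\big(r^{-d-1}\omega(Y)\big)^2\le C\int_r^{2r}\beta(x,s)^2\,\frac{ds}s .$$

*Proof.* By monotonicity and scaling, it suffices to show that $\omega(F)\le Cb$, where $F=E\cap B(x,1)$, $b=\beta(x,1,L)$, and $L$ is any plane. By (1) and (3),
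$$t\,m_L(t)\le Ct\,m_L(t)^{1/p}\le Cb\qquad(0<t\le1).$$
The bound $t\,m_L(t)\le Cb$ also holds for $p=\infty$, since then $m_L(t)=0$ for $t\ge b$.

If $\operatorname{dist}(\cdot,L)\le1$ on $F$, then (2) and (1) bound the two terms of $\omega(F,L)$ by $Cb$. Otherwise (2) with $t=\frac12$ gives $b\ge c$, while any plane through $x$ shows that $\omega(F)\le C$. ∎

Next, two planes that approximate the same set of large content are close to each other.

**Lemma 2.** Let $Q\subset\mathbb R^d$ be a cube of side $\ell$, and let $Y$ satisfy $Y'\subset Q$ and $\mathcal H(Y)\ge\ell^d/4$. Let $L$ be the graph of an affine map $A$ of slope at most $2$, and let $\tilde L$ be a plane with
$$\omega(Y,L)+\omega(Y,\tilde L)\le b\,\ell^{d+1}.$$
If $b$ is smaller than a dimensional constant, then $\tilde L$ is the graph of an affine map $\tilde A$ with $\|\nabla\tilde A-\nabla A\|\le Cb$ and $|\tilde A-A|\le Cb\ell$ on $3Q$.

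*Proof.* We may assume $\ell=1$ and $0<b<1/8$. Put $t=8b$. The set $Y_0$ of points of $Y$ within distance $t$ of both planes has $\mathcal H(Y_0)\ge\frac14-\frac bt=\frac18$.

Tile $\mathbb R^d$ by cubes of side $t$, and let $W\subset3Q$ be the union of the tiles meeting $Y_0'$. The part of $Y_0$ above each tile has diameter at most $Ct$. Hence $|W|\ge c$.

Let $\Phi(z)$ be the vector from $(z,A(z))$ to its orthogonal projection on $\tilde L$. The map $\Phi$ is affine, and $|\Phi|\le Ct$ on $W$. If a component of $\Phi$ has gradient $v\neq0$, then $W$ lies in a slab of width $Ct/|v|$, so $|v|\le Ct$. Thus $\|\nabla\Phi\|\le Cb$, and $|\Phi|\le Cb$ on $3Q$.

Write $\Phi=(\Phi_1,\Phi_2)\in\mathbb R^d\times\mathbb R^{n-d}$. For small $b$, the map $z\mapsto z+\Phi_1(z)$ is invertible. So $\tilde L$ is the graph of the map defined by $\tilde A(z+\Phi_1(z))=A(z)+\Phi_2(z)$. The estimates follow from
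$$\nabla\tilde A=(\nabla A+\nabla\Phi_2)(I+\nabla\Phi_1)^{-1},\qquad \tilde A-A=\Phi_2-(\nabla\tilde A)\Phi_1.\qquad∎$$

The third lemma explains why square summability suffices: changes of slope at different scales are almost orthogonal.

A *tree* is a family of dyadic subcubes of $Q_0=[0,1)^d$ that contains the parent of each member other than $Q_0$. Write $\ell(Q)$ for side length. Call $R$ a *neighbour* of $Q$ if $\ell(R)\in\{\ell(Q),2\ell(Q)\}$ and $3Q\cap3R\ne\emptyset$. In that case $Q\subset7R$.

**Lemma 3.** Suppose each cube $Q$ of a tree $\mathcal T$ carries a number $b_Q\ge0$ and an affine map $A_Q:\mathbb R^d\to\mathbb R^{n-d}$, with $A_{Q_0}=0$. Suppose that, for every $Q\in\mathcal T$ and every neighbour $R\in\mathcal T$ of $Q$,
$$|A_Q-A_R|\le(b_Q+b_R)\ell(Q)\ \text{ on }3Q,\qquad \sum_{Q\subset P\subset Q_0}b_P^2\le\varepsilon^2 .$$
Then every disjoint family $\mathcal S\subset\mathcal T$ satisfies $\sum_{Q\in\mathcal S}\|\nabla A_Q\|^2|Q|\le C\varepsilon^2$.

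*Proof.* We may assume that $\mathcal T$ is finite. Let $\mathcal T_k$ consist of its cubes of side $2^{-k}$. For $Q\in\mathcal T_k$, take smooth functions $\theta_Q\ge0$ supported in $3Q$, with $|\nabla^j\theta_Q|\le C2^{jk}$ for $j\le2$, whose sum is $1$ on $\bigcup\mathcal T_k$. For example, order $\mathcal T_k$ and put $\theta_Q=\phi_Q\prod_{R<Q}(1-\phi_R)$, where $\phi_Q$ is a standard bump equal to $1$ on $Q$.

Define
$$u_k=\sum_{Q\in\mathcal T_k}\sum_{R\in\mathcal T_{k-1}}\theta_Q\theta_R\,(A_Q-A_R),\qquad f=\sum_{k\ge1}u_k,\qquad e_k^2=\sum_{Q\in\mathcal T_k\cup\mathcal T_{k-1}}b_Q^2|Q| .$$
Then $\sum e_k^2\le2\int_{Q_0}\sum_{Q\ni z}b_Q^2\,dz\le2\varepsilon^2$.

For neighbours, the hypothesis implies $\|\nabla(A_Q-A_R)\|\le C(b_Q+b_R)$. The cubes $3Q$ of one generation have bounded overlap, so
$$\|u_k\|_\infty\le C2^{-k}\varepsilon,\qquad\|u_k\|_2\le C2^{-k}e_k,\qquad\|\Delta u_k\|_2\le C2^ke_k .$$
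For $j\le k$, integration by parts gives
$$\Big|\int\nabla u_j\cdot\nabla u_k\Big|=\Big|\int\Delta u_j\cdot u_k\Big|\le C2^{j-k}e_je_k .$$
Summing over $j$ and $k$, we obtain $\int|\nabla f|^2\le C\varepsilon^2$.

On a cube $Q\in\mathcal T_k$, the partitions of generations $0,\dots,k$ all sum to $1$. Hence $u_1+\dots+u_k$ telescopes there to $\sum_{R\in\mathcal T_k}\theta_RA_R$, which is within $2\varepsilon\ell(Q)$ of $A_Q$. Adding the remaining $u_j$ gives $|f-A_Q|\le C\varepsilon\ell(Q)$ on $Q$.

By the fundamental theorem of calculus, the mean of $\nabla(f-A_Q)$ over $Q$ therefore has norm at most $C\varepsilon$. Thus
$$\|\nabla A_Q\|^2|Q|\le2\int_Q|\nabla f|^2+C\varepsilon^2|Q| .$$
Sum this over $\mathcal S$. ∎

## 3. Proof of (a)

Put $N=20\sqrt d$.

**Proposition 4.** There is $\eta>0$ with the following property. If $X\subset E$, $\operatorname{diam}X<\ell$, and
$$\int_0^{2N\ell}\beta(x,r)^2\,\frac{dr}r\le\eta^2\quad\text{for all }x\in X,$$
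then some $d$-dimensional Lipschitz graph $\Gamma$ satisfies $\mathcal H(X\setminus\Gamma)\le\ell^d/2$.

*Proof.* We may assume $\ell=1$ and $\mathcal H(X)\geq 1/4$. Choose coordinates in which $\mathbb R^d\times\{0\}$ fits $X$ and $X'\subset Q_0$. Write $X(S)=\{x\in X:x'\in S\}$.

Call a dyadic cube $Q\subset Q_0$ *thin* if $\mathcal H(X(Q))<|Q|/4$. For every other $Q$, choose a plane $L_Q$ fitting $X(7Q)$, with $L_{Q_0}=\mathbb R^d\times\{0\}$, and put
$$b_Q=\ell(Q)^{-d-1}\omega(X(7Q),L_Q).$$
Call such a cube *steep* if $L_Q$ is not a graph of slope at most $1$.

Subdivide $Q_0$ repeatedly, stopping at thin cubes and at steep cubes. Let $\mathcal T$ be the tree of non-thin cubes reached, including the steep ones.

*Step 1: for every $Q\in\mathcal T$,*
$$\operatorname{diam}X(7Q)<N\ell(Q),\qquad b_Q^2\le C\int_{N\ell(Q)}^{2N\ell(Q)}\beta(x,r)^2\,\frac{dr}r\quad\text{for all }x\in X(Q). \tag{4}$$
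The first inequality implies the second by Lemma 1, and it holds for $Q_0$.

Suppose (4) holds for the parent $P$ of $Q$. Then $b_P\le C\eta$, and $P$ is not steep. For small $\eta$, the set $X(7Q)\subset X(7P)$ therefore lies within vertical distance $\ell(Q)$ of a graph of slope at most $1$. Its diameter is at most $(14\sqrt d+2)\ell(Q)<N\ell(Q)$. This proves (4) by induction.

Using one point $x\in X(Q)$ for all ancestors of $Q$, we also obtain
$$\sum_{Q\subset P\subset Q_0}b_P^2\le C\eta^2 .$$

*Step 2: the stopped part is small.* For $Q\in\mathcal T$ with parent $P$, apply Lemma 2 to $X(Q)$, $L_P$ and $L_Q$. For small $\eta$, it shows that $L_Q$ is the graph of an affine map $A_Q$ of slope at most $2$.

If $R\in\mathcal T$ is a neighbour of $Q$, then $X(Q)\subset X(7R)$. A second application of Lemma 2 gives
$$|A_Q-A_R|\le C(b_Q+b_R)\ell(Q)\quad\text{on }3Q .$$
By Lemma 3, the steep cubes of $\mathcal T$ have total volume at most $C\eta^2$. By (4), the part of $X$ above them has content at most $CN^d\eta^2$, which is at most $\frac14$ for small $\eta$.

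The thin stopping cubes are disjoint, so the part of $X$ above them also has content at most $\frac14$.

*Step 3: the rest lies on a graph.* Let $x,y$ be among the remaining points of $X$. Every dyadic $Q\subset Q_0$ containing $x'$ belongs to $\mathcal T$. If $\ell(Q)\ge|x'-y'|$, then (4) gives $|x-y|<N\ell(Q)$. Taking the infimum over such $Q$ yields $|x-y|\le2N|x'-y'|$. So the remaining points lie on a Lipschitz graph. ∎

**Lemma 5.** If $\Gamma$ is a $d$-dimensional Lipschitz graph, then $\mathcal H^d$-almost every $x\in E\cap\Gamma$ with $J(x)<\infty$ is a cone point of $E$.

*Proof.* After discarding a null set, we may assume that the function defining $\Gamma$ is differentiable at $x'$, and that $x'$ is a density point of $(E\cap\Gamma)'$. Let $x+V$ be the tangent plane of $\Gamma$ at $x$. For each unit vector $v\in V$, we then have $\operatorname{dist}(x+rv/2,E)=o(r)$.

By Lemma 1, $\omega(E\cap B(x,r))=o(r^{d+1})$. So $E\cap B(x,r)$ lies within $o(r)$ of a plane, which we may take to be of the form $x+V_r$ with $V_r$ linear. It follows that $\operatorname{dist}(v,V_r)\to0$ for each $v\in V$. Since the dimensions agree, $V_r\to V$. Hence $E\cap B(x,r)$ lies within $o(r)$ of $x+V$. ∎

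*Conclusion of (a).* For $\sigma=1,\frac12,\frac13,\dots$, let $Z_\sigma$ be the set of non-cone points $x\in E\cap B(0,1/\sigma)$ with
$$J(x)<\infty,\qquad\int_0^{2N\sigma}\beta(x,r)^2\,\frac{dr}r\le\eta^2 .$$
It suffices to show that each $Z=Z_\sigma$ is null.

By Lemma 5, $Z$ meets every Lipschitz graph in a null set. Proposition 4, with $\ell\downarrow\operatorname{diam}U$, therefore gives
$$\mathcal H(Z\cap U)\le\tfrac12(\operatorname{diam}U)^d\quad\text{whenever }\operatorname{diam}U<\sigma .$$
The same bound holds for $\mathcal H^d_\sigma(Z\cap U)$, because a cover with sum less than $\sigma^d$ uses only sets of diameter less than $\sigma$. Summing over a cover of $Z$ and taking the infimum gives
$$\mathcal H^d_\sigma(Z)\le\tfrac12\mathcal H^d_\sigma(Z).$$
This quantity is finite because $Z$ is bounded. So it is zero, and hence $\mathcal H^d(Z)=0$. ∎

## 4. Proof of (b)

Assume $\frac1p>\frac12-\frac1d$. Fix a nonnegative $\varphi\in C_c^\infty(\mathbb R^d)$ of integral $1$, and put $\varphi_r=r^{-d}\varphi(\cdot/r)$. For a Lipschitz map $f$ on $\mathbb R^d$, define
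$$\mathcal R_{z,r}f(u)=\frac{f(z+ru)-f(z)}r-(\varphi_r*\nabla f)(z)\,u .$$

**Lemma 6.** For almost every $z\in\mathbb R^d$,
$$\int_0^1\|\mathcal R_{z,r}f\|_{L^p(D(0,2))}^2\,\frac{dr}r<\infty .$$

*Proof.* The claim is local, so we may assume that $f$ is scalar and compactly supported. By Hölder's inequality we may assume $p\ge2$.

Choose $\gamma$ with $\frac d2-\frac dp<\gamma<1$, and choose $\psi\in C_c^\infty$ equal to $1$ on $D(0,2)$. By the Sobolev embedding, the norm in the statement is at most $C\|\psi\mathcal R_{z,r}f\|_{H^\gamma}$.

The Fourier transform of $\psi\mathcal R_{z,r}f$ in the variable $z$ is $r^{-1}\hat f(\xi)k_{r\xi}$, where
$$k_\zeta(u)=\psi(u)\big(e^{i\zeta\cdot u}-1-i\hat\varphi(\zeta)\,\zeta\cdot u\big).$$
For $|\zeta|\le1$, Taylor's formula gives $\|k_\zeta\|_{H^1}\le C|\zeta|^2$. For $|\zeta|\ge1$, we have $\|k_\zeta\|_2\le C$ and $\|k_\zeta\|_{H^1}\le C|\zeta|$, so
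$$\|k_\zeta\|_{H^\gamma}\le\|k_\zeta\|_2^{1-\gamma}\|k_\zeta\|_{H^1}^\gamma\le C|\zeta|^\gamma .$$
By Plancherel's theorem, and since $\gamma<1$,
$$
\begin{aligned}
\int_0^\infty\!\!\int\|\psi\mathcal R_{z,r}f\|_{H^\gamma}^2\,dz\,\frac{dr}r
&\le C\int|\hat f(\xi)|^2\int_0^\infty\min(|r\xi|^4,|r\xi|^{2\gamma})\,\frac{dr}{r^3}\,d\xi\\
&\le C\int|\xi|^2|\hat f(\xi)|^2\,d\xi<\infty.\qquad∎
\end{aligned}
$$

**A countable decomposition.** Up to a null set, the cone points are covered by countably many sets $K$ of the following kind. There are orthogonal coordinates, a ball $U$ with $K\subset E\cap U$, and $r_0>0$, such that every $a\in K$ satisfies
$$|y''-a''|\le|y'-a'|/100\quad\text{for all }y\in E\cap U, \tag{5}$$
$$|D\cap(E\cap U)'|\ge|D|/2\quad\text{for every disc }D\text{ of radius less than }r_0\text{ with }a'\in4D. \tag{6}$$
Indeed, each cone point $a$ satisfies (5) for some coordinates from a countable dense family and some rational ball $U\ni a$. For fixed coordinates and $U$, the points of $E\cap U$ satisfying (5) lie on a Lipschitz graph. By the density theorem, almost all of them satisfy (6) for some rational $r_0$.

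Fix such a set $K$. Let $f$ be a $C$-Lipschitz map on $\mathbb R^d$ whose graph contains $K$, and put $\delta(z)=\operatorname{dist}(z,K')$. Apply (5) with $a'$ almost nearest to $y'$. This gives, for $y,v\in E\cap U$,
$$|y''-f(y')|\le C\delta(y'),\qquad |y''-v''|\le\frac{2\delta(y')+|y'-v'|}{100}. \tag{7}$$

**Lemma 7.** Let $x\in K$, $r<r_0$, $B(x,r)\subset U$ and $F=E\cap B(x,r)$. Let $L$ be a plane, and let $g\ge\delta$ be a $C$-Lipschitz function on $\mathbb R^d$ with $\operatorname{dist}(y,L)\le g(y')$ for $y\in F$. Then
$$\beta(x,r)\le Cr^{-1-d/p}\|g\|_{L^p(D(x',2r))}.$$

*Proof.* This is clear for $p=\infty$, so let $p<\infty$.

*The cover.* Take $0<\tau<r/2$ and put $\rho=\tau+\delta/10$. Choose a maximal family of points $y_i\in F$ for which the discs $D_i=D(y_i',\rho_i)$, with $\rho_i=\rho(y_i')$, are disjoint. These discs lie in $D(x',2r)$, and there are finitely many of them.

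By maximality, each $y\in F$ has an index $i$ with
$$|y'-y_i'|<\rho(y')+\rho_i\le2\rho_i+|y'-y_i'|/10 .$$
Thus $|y'-y_i'|<\frac{20}9\rho_i$. Using (7) and $\delta(y_i')\le10\rho_i$, we obtain
$$|y-y_i|<3\rho_i,\qquad\rho(y')\le\tfrac32\rho_i. \tag{8}$$
So the balls $B_i=B(y_i,\Lambda\rho_i)$, with $\Lambda=\max(3,15c_1^{1/d})$, cover $F$. We check (G) for $y\in F$ and $0<s<r$.

*Upper bound in (G).* If $B_i$ meets $B(y,s)$ and $\Lambda\rho_i\le s$, then $D_i\subset D(y',7s/3)$. By disjointness, the second sum in (G) is at most $(7\Lambda s/3)^d\le c_2s^d$.

*Lower bound in (G).* Let $I$ be the set of indices for which $B_i$ meets $F\cap B(y,s)$. It suffices to show that $\sum_I\rho_i^d\ge(s/15)^d$. If $\delta(y')\ge s$, the single index in (8) achieves this.

Otherwise, put $w=y+\frac s{2r}(x-y)$ and $D=D(w',2s/5)$. Then $4D$ meets $K'$, and
$$B(w,s/2)\subset B(x,r)\cap B(y,s).$$
Let $v\in E\cap U$ with $v'\in D$. By (7), $|v''-y''|\le3s/100$. By (5) with $a=x$, $|y''-w''|\le s/200$. Hence $|v-w|<s/2$, and so $v\in F\cap B(y,s)$.

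By (8), the discs $3D_i$ with $i\in I$ therefore cover $D\cap(E\cap U)'$. By (6),
$$\sum_I(3\rho_i)^d\ge\tfrac12(2s/5)^d\ge(s/5)^d .$$
So the cover is good.

*The estimate.* Fix $t>0$. Suppose $B_i$ contains a point $y\in F$ with $\operatorname{dist}(y,L)>t$. For $z\in D_i$ we have $\rho_i\le\frac{10}9\rho(z)$, and so
$$t<g(y')\le g(z)+C\rho_i\le C\big(g(z)+\tau\big).$$
Choose $\tau$ small compared with $t$. Then $g>ct$ on every such $D_i$. These discs are disjoint, so
$$m_L(t)\le C\,\big|\{z\in D(x',2r):g(z)>ct\}\big| .$$
Multiply by $t^{p-1}$ and integrate. ∎

*Conclusion of (b).* Let $x\in K$, let $r$ be small, and let $L$ be the graph of
$$A(z)=f(x')+(\varphi_r*\nabla f)(x')(z-x').$$
By (7), Lemma 7 applies with $g=|f-A|+C\delta$. We have $(f-A)(x'+ru)=r\,\mathcal R_{x',r}f(u)$. Since $\delta\ge0$ and $\delta(x')=0$, we also have
$$\frac{\delta(x'+ru)}r\le\frac{\delta(x'+ru)+\delta(x'-ru)}r=\mathcal R_{x',r}\delta(u)+\mathcal R_{x',r}\delta(-u).$$
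Therefore
$$\beta(x,r)\le C\|\mathcal R_{x',r}f\|_{L^p(D(0,2))}+C\|\mathcal R_{x',r}\delta\|_{L^p(D(0,2))}.$$
At the remaining scales, $\beta\le C$. By Lemma 6, applied to $f$ and to $\delta$, we get $J(x)<\infty$ for all $x\in K$ with $x'$ outside a Lebesgue null set. Since $K$ lies on a Lipschitz graph, the exceptional points form an $\mathcal H^d$-null set. This completes the proof of the theorem. ∎

## 5. The remaining endpoint is false

This section is not needed for the proof above.

**Proposition 8.** Let $d\ge2$ and $\frac1p=\frac12-\frac1d$. There is a closed set $E\supset\mathbb R^d\times\{0\}$ such that almost every $x\in[0,1)^d\times\{0\}$ is a cone point with $J(x)=\infty$.

*Proof.* Let the sequence $(q_k)$ list each integer $q\ge1$ exactly $\lceil2^{dq}/q^2\rceil$ times. Then
$$\sum 2^{-dq_k}<\infty,\qquad\sum q_k2^{-dq_k}=\infty .$$
Put $r_1=1$ and $r_{k+1}=2^{-q_k}r_k$. Fix a unit vector $\nu\in\mathbb R^{n-d}$, and let
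$$E=(\mathbb R^d\times\{0\})\cup\bigcup_k\big(r_k\mathbb Z^d\times\{r_{k+1}\nu\}\big).$$
Let $x=(z,0)$, with $z$ uniformly distributed in $[0,1)^d$.

*Cone points.* For each integer $\kappa\geq1$, the probability that $\operatorname{dist}(z,r_k\mathbb Z^d)\le\kappa r_{k+1}$ is at most $(2\kappa)^d2^{-dq_k}$. By the Borel–Cantelli lemma, $r_{k+1}=o(\operatorname{dist}(z,r_k\mathbb Z^d))$ almost surely. So $x$ is almost surely a cone point.

*A lower bound for $\beta$.* Suppose $F=E\cap B(x,r)$ contains a point at height $h>0$. The convex hull of $F$ then contains a $(d+1)$-dimensional ball of radius $h/4$. Distance to a plane is convex, so every plane is at distance at least $h/5$ from some point of $F$. By (2) and (3), or directly if $p=\infty$,
$$\beta(x,r)^2\ge c(h/r)^{2+2d/p}=c(h/r)^d. \tag{9}$$

*Divergence.* Split the binary digits of each coordinate of $z$ into consecutive blocks of lengths $q_1,q_2,\dots$. Let $j_k$ be the largest $j<q_k$ such that the $k$th block begins with $j$ zeros in every coordinate. Put
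$$s_k=2^{-j_k}r_k,\qquad \xi_k=(r_{k+1}/s_k)^d=2^{d(j_k-q_k)}\in[0,1].$$
The ball $B(x,2ds_k)$ contains a point of $E$ at height $r_{k+1}$. By (9), $\beta(x,r)^2\ge c\,\xi_k$ for $2ds_k<r<4ds_k$. These intervals are disjoint and tend to $0$, because $s_{k+1}\le s_k/2$. It therefore suffices to show that $\sum\xi_k=\infty$ almost surely.

The $\xi_k$ are independent, and $\mathbb P(j_k=j)\ge\frac122^{-dj}$ for $0\le j<q_k$. Hence $\mathbb E\xi_k\ge\frac12q_k2^{-dq_k}$, and
$$\mathbb E\,e^{-\sum\xi_k}\le\prod_k\big(1-\tfrac12\mathbb E\xi_k\big)=0.\qquad∎$$

## References

These are cited for credit only. No proof above depends on them.

* **[AS]** J. Azzam and R. Schul, *An analyst's traveling salesman theorem for sets of dimension larger than one*, Math. Ann., 2018.
* **[AT]** J. Azzam and X. Tolsa, *Characterization of $n$-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal., 2015.
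* **[BJ]** C. Bishop and P. Jones, *Harmonic measure, $L^2$ estimates and the Schwarzian derivative*, J. Anal. Math., 1994.
* **[D]** J. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc., 1985.
* **[DS]** G. David and S. Semmes, *Singular integrals and rectifiable sets in $\mathbb R^n$*, Astérisque 193, 1991.
* **[DT]** G. David and T. Toro, *Reifenberg parameterizations for sets with holes*, Mem. Amer. Math. Soc., 2012.
* **[H]** M. Hyde, *A $d$-dimensional analyst's travelling salesman theorem for general sets in $\mathbb R^n$*, arXiv, 2020.
* **[HV]** M. Hyde and M. Villa, *Cone and paraboloid points of arbitrary subsets of Euclidean space*, arXiv, 2021.
* **[L]** J.-C. Léger, *Menger curvature and rectifiability*, Ann. of Math., 1999.
* **[V]** M. Villa, *Tangent points of lower content $d$-regular sets and $\beta$ numbers*, J. London Math. Soc., 2020.
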